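# The Smith and critical groups of Paley graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chandler, Sin and Xiang that determines the Smith and critical groups of all Paley graphs. In the group ring of $\mathbb F_q$ the Laplacian factors as $L=AC$. The cokernel of $A$ follows from self-complementarity. Over a $p$-adic ring, $C$ is a unit times a single monomial, and multiplying by it is base-$p$ addition. Gauss sums, Jacobi sums and Stickelberger's theorem are not used.

## 1. The theorem and earlier work

Let $q=p^t\equiv1\pmod 4$ with $p$ prime, and put
$$F=\mathbb F_q,\qquad \mu=\frac{q-1}4,\qquad k=\frac{q-1}2,\qquad h=\frac{p-1}2 .$$
The Paley graph has vertex set $F$, and two vertices are adjacent when their difference is a nonzero square. Let $A$ be its adjacency matrix and $L=k-A$ its Laplacian. The *Smith group* $S$ is the cokernel of $A$ over $\mathbb Z$. The *critical group* $K$ is the torsion subgroup of the cokernel of $L$. Define
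$$f(t,\lambda)=\sum_{i=0}^{\min(\lambda,\,t-\lambda)}\frac{t}{t-i}\binom{t-i}{i}\binom{t-2i}{\lambda-i}(-p)^i\Big(\frac{p+1}2\Big)^{t-2i}.$$

**Theorem** (Chandler–Sin–Xiang [2]).

1. $S\cong\mathbb Z/2\mu\oplus(\mathbb Z/\mu)^{2\mu}$.
2. $K\cong(\mathbb Z/\mu)^{2\mu}\oplus K_p$, where $K_p$ is a $p$-group.
3. Among the $q-1$ nonzero invariant factors of $L$, exactly $f(t,\lambda)$ have $p$-part $p^\lambda$, for $0\le\lambda<t$. The remaining $\big(\frac{p+1}2\big)^t-2$ have $p$-part $p^t$.

**Earlier work.** Rushanan [8] conjectured part 1. Brouwer and van Eijl [1] found the $p$-rank of $L$, and Lorenzini [4] found $K$ for prime $q$. For $q=p^2$, the group $K_p$ also follows from the $p$-rank by Ducey et al. [3, §3]. The only proof of the whole theorem that I know is that of [2]. Its extensions to Peisert graphs [10] and van Lint–Schrijver graphs [6] follow the same route, through Jacobi sums and Stickelberger's theorem.

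**What is new.** The theorem is that of [2], and the contribution here is a simpler proof. It makes the following replacements.

| Step | Proof in [2] | Proof here |
|---|---|---|
| Parts 1 and 2 | Fourier diagonalization over localizations of $\mathbb Z[\zeta_p]$ | The identity $L=AC$ and self-complementarity, over $\mathbb Z$ |
| Diagonal form at $p$ | $2\times2$ blocks of Jacobi sums and a $3\times3$ block | $C$ is a monomial, up to a unit |
| Valuations | Stickelberger's theorem and the Gauss–Jacobi relation, both quoted | If $t$ multiples of $p$ have a product of valuation $t$, each has valuation 1 |
| Counting | A quoted modular add-with-carry theorem and a $2p\times2p$ determinant | Ordinary addition and a $2\times2$ trace |

Beyond elementary algebra, we use only the textbook description of $\mathbb Z_p[\zeta_{q-1}]$ recalled in §3.

**Borrowed ideas.** The Teichmüller eigenvectors, and the idea of counting carries with a transfer matrix, are taken from [2]. The monomial description of the group ring in §3 goes back to the work of Oort and Tate [5] and Raynaud [7] on finite group schemes. It supplies the arithmetic that [2] takes from Stickelberger's theorem, so we prove it in full. Deducing exact valuations from a known product is a classical device in the theory of Gauss sums.

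## 2. Factoring the Laplacian: parts 1 and 2

Let $\Lambda$ be the integral group ring of $(F,+)$. It has basis $[x]$ for $x\in F$, with $[x][x']=[x+x']$ and $[0]=1$. Let $\varepsilon:\Lambda\to\mathbb Z$ be the sum of coefficients. Its kernel $I$ is an ideal with basis $[x]-1$ for $x\ne0$. Each $g\in F^\times$ gives a ring automorphism $\sigma_g[x]=[gx]$, which preserves $I$.

Let $\chi$ be the quadratic character of $F$, with $\chi(0)=0$. The adjacency matrix is multiplication by $A=\sum_{\chi(x)=1}[x]$. Put
$$J=\sum_x[x],\qquad C=\sum_x\chi(x)[x]=2A+1-J .$$
Then $C\in I$ and $JI=0$.

The coefficient of $[0]$ in $C^2$ is $q-1$, since $\chi(-1)=1$. The other coefficients are all equal, since $\sigma_gC=\pm C$. They therefore equal $-1$, since $C^2\in I$. Thus $C^2=q-J$, and
$$2AC=(C-1+J)C=q-J-C=2(k-A).$$
This proves
$$L=AC,\qquad\text{equivalently}\qquad A(C+1)=k. \tag{1}$$
On $I$ the element $J$ acts as $0$ and $C$ acts as $2A+1$. Hence
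$$C^2=q\quad\text{and}\quad A(A+1)=\mu\qquad\text{as operators on } I. \tag{2}$$

**Lemma 1.** $I/AI\cong(\mathbb Z/\mu)^{2\mu}$.

*Proof.* On $V=I/\mu I\cong(\mathbb Z/\mu)^{4\mu}$, the operators $-A$ and $A+1$ have sum $1$ and product $0$. So $V=AV\oplus(A+1)V$. For a nonsquare $g$ we have $\sigma_gA=J-(A+1)$, so $\sigma_g$ maps the first summand isomorphically onto the second. By the structure theorem for finite abelian groups, each summand is isomorphic to $(\mathbb Z/\mu)^{2\mu}$. Finally $I/AI=V/AV$, because $\mu I\subseteq AI$. ∎

*Proof of part 1.* Since $\varepsilon(Av)=k\,\varepsilon(v)$, the map $\varepsilon$ induces a surjection $S=\Lambda/A\Lambda\to\mathbb Z/k$ with kernel $I/(I\cap A\Lambda)=I/AI$. This surjection splits, because $k$ kills $S$ by (1). Now apply Lemma 1. ∎

*Proof of part 2.* Consider the chain $L\Lambda=AC\Lambda\subseteq AI\subseteq I$. By (2), $A$ is injective on $I$, so $AI/AC\Lambda\cong I/C\Lambda$. Also by (2), this group is killed by $q$, while $I/AI$ is killed by $\mu$. Hence $I/L\Lambda$ is finite, and it equals $K$ because $\Lambda/I\cong\mathbb Z$. As $q$ and $\mu$ are coprime,
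$$K\cong I/AI\oplus K_p,\qquad K_p\cong I/C\Lambda .$$
Apply Lemma 1 again. ∎

## 3. The factor $C$ is a monomial

Let $R=\mathbb Z_p[\zeta_{q-1}]$. This is a discrete valuation ring with maximal ideal $pR$ and residue field $F$. There is a homomorphism $T:F^\times\to R^\times$, the Teichmüller character, such that $T(x)$ reduces to $x$ modulo $p$. See [9, II §4 and IV §4].

From now on $\Lambda$ and $I$ have coefficients in $R$. This replaces each summand $\mathbb Z/p^\lambda$ of $I/C\Lambda$ by $R/p^\lambda$, so it preserves the multiplicities we seek. We write $v\sim v'$ if $v=uv'$ for a unit $u$ of $R$.

Say that $v\in I$ has *weight* $a$ if $\sigma_gv=T(g)^av$ for all $g\in F^\times$. Weights add under multiplication. Comparing coefficients shows that the elements of weight $a$ are exactly the $R$-multiples of
$$e_a=\sum_{x\ne0}T(x)^{-a}\,([x]-1).$$
The elements $e_1,\dots,e_{q-1}$ form a basis of $I$, because the Vandermonde matrix $(T(x)^{-a})$ is invertible modulo $p$. Euler's criterion gives $C=e_k$.

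For $0\le a\le q-1$, write $a_0,\dots,a_{t-1}$ for the base-$p$ digits of $a$, and put
$$y_j=e_{p^j},\qquad m_a=y_0^{a_0}y_1^{a_1}\cdots y_{t-1}^{a_{t-1}} .$$
Note that $y_t=y_0$ and $m_0=1$.

**Lemma 2.** $m_a\sim e_a$ for $1\le a\le q-1$.

*Proof.* The element $m_a\in I$ has weight $a$, so $m_a=ue_a$ for some $u\in R$. We must show that $p\nmid u$.

Let $\Lambda$ act on the polynomial ring $F[X]$, with $R$ acting through $F$ and $[x]$ acting by the substitution $X\mapsto X+x$. For $0\le n\le q-1$ and $0\le j<t$,
$$y_j\cdot X^n=\sum_{i=1}^n\binom ni X^{n-i}\sum_{x\ne0}x^{\,i-p^j}=-\binom n{p^j}X^{n-p^j}=-n_jX^{n-p^j}.$$
Here the inner sum is $-1$ for $i=p^j$ and $0$ otherwise. The last equality comes from $(1+X)^n=\prod_i(1+X^{p^i})^{n_i}$ in $F[X]$.

Applying this formula repeatedly gives $m_a\cdot X^a=\pm\,a_0!\cdots a_{t-1}!\ne0$. Since $p$ acts as zero, $p\nmid u$. ∎

So $m_1,\dots,m_{q-1}$ form a basis of $I$, and together with $m_0$ they form a basis of $\Lambda$. Every digit of $k$ equals $h$, so
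$$C\sim m_k=Y^h,\qquad\text{where } Y=y_0y_1\cdots y_{t-1}. \tag{3}$$

**Lemma 3.** $y_j^{\,p}\sim p\,y_{j+1}$ for $0\le j<t$.

*Proof.* The element $y_j^p$ has weight $p^{j+1}$, so $y_j^p=w_jy_{j+1}$ for some $w_j\in R$. Modulo $p$, the $p$-th power map is additive and $([x]-1)^p\equiv[px]-1=0$. Hence $p\mid w_j$. On the other hand, (2) and (3) give
$$p^t\,Y=C^2Y\sim Y^p=w_0w_1\cdots w_{t-1}\,Y .$$
Since $Y\neq0$, the valuations of the $t$ numbers $w_j$ add up to $t$. So each is $1$. ∎

## 4. Multiplying by $C$: part 3

Lemma 3 is the rule for carrying in base $p$, with each carry contributing a factor $p$.

Take $0\le a\le q-1$ and $c_0\in\{0,1\}$. Ordinary base-$p$ addition of $a$ and $k$, with initial carry $c_0$, produces digits $b_j$ and carries $c_{j+1}\in\{0,1\}$ satisfying
$$a_j+h+c_j=b_j+p\,c_{j+1}\qquad(0\le j<t). \tag{4}$$
Put $b=\sum_j b_jp^j$, and let $\lambda=c_1+\dots+c_t$ be the number of carries. Call the addition *cyclic* if $c_t=c_0$. Since $a+k+c_0=b+qc_t$ and $q=2k+1$, the cyclic additions are exactly the following $q+1$:
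$$c_0=0,\quad 0\le a\le k,\quad b=a+k;\qquad\qquad c_0=1,\quad k\le a\le2k,\quad b=a-k. \tag{5}$$

**The diagonal form.** For every cyclic addition with $b\ne0$ we have
$$C\,m_a\sim p^\lambda m_b. \tag{6}$$
To see this, put $Z=\prod_{j<t}y_j^{c_j}$. By (3), (4) and Lemma 3,
$$C\,m_aZ\sim m_b\prod_{j<t}y_j^{\,pc_{j+1}}\sim p^\lambda m_b\prod_{j<t}y_{j+1}^{\,c_{j+1}}=p^\lambda m_bZ .$$
Now $Z$ divides $C$, so it acts injectively on $I$ by (2). Both $Cm_a$ and $m_b$ lie in $I$, so we may cancel $Z$.

Discard from (5) the two additions with $c_0=1$ and $a\in\{k,2k\}$. Both have $\lambda=t$. The other $q-1$ additions match $a=0,\dots,q-2$ bijectively with $b=1,\dots,q-1$. The corresponding elements $Cm_a$ span $C\Lambda$, because the one omitted generator $Cm_{2k}\sim p^tm_k\sim p^tCm_0$ is redundant. Therefore (6) gives
$$I/C\Lambda\cong\bigoplus R/p^\lambda ,$$
with one summand for each of these $q-1$ additions. So these $q-1$ powers $p^\lambda$, including those equal to $1$, are the $p$-parts of the nonzero invariant factors of $L$.

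**The count.** It remains to show that exactly $f(t,\lambda)$ cyclic additions have $\lambda$ carries. In (4), $c_{j+1}=0$ if and only if $a_j\le h-c_j$. So a prescribed pair $(c_j,c_{j+1})$ allows $h+1$ digits $a_j$ if $c_j=c_{j+1}$, and $h$ digits otherwise. Summing over all carry sequences with $c_t=c_0$ gives
$$\sum_{\text{cyclic additions}}z^\lambda=\operatorname{tr}M^t,\qquad M=\begin{pmatrix}h+1&hz\\ h&(h+1)z\end{pmatrix}.$$
The eigenvalues $\alpha,\beta$ of $M$ have sum $s=\frac{p+1}2(1+z)$ and product $d=pz$. Take logarithms in $(1-\alpha\tau)(1-\beta\tau)=1-(s\tau-d\tau^2)$ and compare coefficients of $\tau^t$. This gives Waring's formula
$$\operatorname{tr}M^t=\alpha^t+\beta^t=\sum_{0\le i\le t/2}\frac t{t-i}\binom{t-i}i(-pz)^i\Big(\frac{p+1}2\Big)^{t-2i}(1+z)^{t-2i}.$$
The coefficient of $z^\lambda$ is $f(t,\lambda)$. In particular $f(t,t)=\big(\frac{p+1}2\big)^t$. Removing the two discarded additions, both with $\lambda=t$, proves part 3. ∎

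**Example.** For $q=5^3$ we get $\operatorname{tr}M^3=s^3-3sd=27+36z+36z^2+27z^3$. Hence
$$K\cong(\mathbb Z/31)^{62}\oplus(\mathbb Z/5)^{36}\oplus(\mathbb Z/25)^{36}\oplus(\mathbb Z/125)^{25},$$
in agreement with [2].
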